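\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumptions}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Complements in generalized higher cluster categories]{A short proof of the complement theorem \\ for generalized higher cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the generalized $m$-cluster category of a good completed deformed preprojective dg algebra with finite dimensional zeroth homology. Guo proved that the almost complete $m$-cluster tilting $P$-object at a vertex without loops has exactly $m+1$ complements, and that iterated mutation runs through them periodically. We give a short proof of this theorem. It rests on one observation: for an object in the fundamental domain, vanishing of the extensions with the $P$-object forces each morphism to the simple module at the vertex to lift to the corresponding projective. We need no explicit resolutions, AR angles or reduction of triangulated categories.
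\end{abstract}

\maketitle

\section{Introduction}

In the cluster category of an acyclic quiver, each indecomposable summand of a basic cluster tilting object can be exchanged for exactly one other object \cite{BMRRT}. For $m$-cluster categories, Wr{\aa}lsen \cite{W} and Zhou--Zhu \cite{ZZ} showed that an almost complete $m$-cluster tilting object has $m+1$ complements. Buan--Reiten--Thomas \cite{BRT} identified these with the silting complements lying in a fundamental domain of the derived category.

Generalized $m$-cluster categories are built from $(m+2)$-Calabi-Yau dg algebras. They are due to Amiot \cite{Am} for $m=1$ and to Guo \cite{G1} in general. Let $\Pi=\widehat{\Pi}(Q,m+2,W)$ be a good completed deformed preprojective dg algebra with $H^0\Pi$ finite dimensional, and let $i$ be a vertex at which $Q$ has no loops. Write $LA_t$ and $RA_t$ for the iterated left and right silting mutations of $e_i\Pi$. The main theorem of \cite{G2} consists of three assertions about the generalized $m$-cluster category of $\Pi$ (Theorems 4.11, 5.2 and 6.3 there):
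\begin{itemize}
\item[1)] the images of $RA_t$ and $LA_{m+1-t}$ are isomorphic for $0\le t\le m+1$;
\item[2)] the images of $RA_t$ and of $LA_t$ depend only on $t$ modulo $m+1$;
\item[3)] the object $\Pi/e_i\Pi$ has exactly $m+1$ complements, the images of $RA_0,\dots,RA_m$.
\end{itemize}
Examples in \cite[Section 5]{G2} show that the hypothesis on loops cannot be dropped.

The proof in \cite{G2} writes down a minimal cofibrant resolution of the simple module $S$ at $i$ and identifies its truncations with the mutations by a matrix computation. It then compares morphism spaces outside the fundamental domain, constructs an AR $(m+3)$-angle, and obtains the number of complements from a theorem of Iyama--Yoshino \cite[Theorem 5.8]{IYo}. Later work suggests a second route. Complements can be counted in a Calabi-Yau reduction \cite[Theorem 4.9]{IYo}, and by Iyama--Yang \cite{IYa} this is the cluster category of a silting reduction. It then remains to identify the reduced dg algebra with $k[x]$, where $x$ has degree $-m-1$; compare the characterization of this algebra by Hanihara--Iyama \cite{HI}. These authors also bound the number of \emph{silting} complements in the fundamental domain \cite[Section 2.1]{HI}. That bound alone does not give 3), because, as they show, the lift of an $m$-cluster tilting object to the fundamental domain need not be silting.

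Our purpose is to prove 1)--3) directly. Put $P=e_i\Pi$ and $M=(1-e_i)\Pi$. Let $X$ be an indecomposable object of the fundamental domain with $\Hom(X,\Sigma^jM)=0$ for all $j>0$. If there is a nonzero morphism $X\to S$, then it lifts to $P$, and this forces $X\simeq P$. If there is none, then $X$ lies in $\add M$ or is the left mutation of a shorter object of the same kind. This dichotomy lists all candidates for complements. Applied to the radical of $P$, it also yields the periodicity. Apart from generalities on triangulated categories and approximations, we quote only the basic properties of generalized cluster categories (Theorem \ref{basic}). These hold with or without loops, and both routes above use them too.

Several ingredients have earlier sources. The mutations are those of Aihara--Iyama \cite{AI}, and the subcategories $\cZ_n$ below are parts of the category used for silting reduction in \cite{IYa}. The passage to a shorter object adapts an argument from \cite{Am} and \cite[Lemma 2.8]{G1}. Lemma \ref{shift} is the usual dimension shift along exchange triangles, cf.\ \cite{IYo, ZZ}. The fact that the radical of $P$ is an iterated mutation is contained in \cite[Proposition 4.10]{G2}. It reflects the known link between mutations and spherical twists \cite{IR, KQ, MY}. What we contribute is the lifting argument in Proposition \ref{key} and the deduction of the whole theorem from it.

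Section 2 fixes the setting and records elementary properties of the mutations. Section 3 contains the lifting argument. We prove 1) and 2) in Section 4, and 3) in Section 5. These last two sections are independent of each other.

\subsection*{Notation}
The field $k$ is algebraically closed of characteristic zero, $D$ is the $k$-dual, and $m$ is a positive integer. Modules are right modules, and paths are composed from right to left. We write $\add X$ for the category of direct summands of finite direct sums of copies of $X$. An unadorned $\Hom$ is taken in the derived category.

\section{Iterated mutations in derived categories}

Let $Q$ be a finite graded quiver concentrated in degrees $[-m/2,0]$. Form $\widetilde Q$ by adding a loop of degree $-m-1$ at each vertex, and an opposite arrow $a^*$ of degree $-m-|a|$ for each arrow $a$ of $Q$ which is not a loop of odd degree $-m/2$. A \emph{good completed deformed preprojective dg algebra} $\widehat\Pi(Q,m+2,W)$ is the completed graded path algebra of $\widetilde Q$, with the continuous differential determined by a reduced superpotential $W$ of degree $1-m$; see \cite{VdB} and \cite[Section 4]{G2}. It is topologically homologically smooth and $(m+2)$-Calabi-Yau as a bimodule \cite{Ke11, VdB}. We will not need the formulas for the differential, only that it sends each arrow to a possibly infinite linear combination of nontrivial paths with the same endpoints.

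\begin{assum}\label{ass}
Throughout, $\Pi=\widehat\Pi(Q,m+2,W)$ is good, the algebra $H^0\Pi$ is finite dimensional, and $i$ is a vertex at which $Q$ has no loops.
\end{assum}

Let $\cD$ be the derived category of $\Pi$ and $\per\Pi$ the thick subcategory generated by $\Pi$. Let $\cD_{fd}$ consist of the objects with finite dimensional total homology, and $\cD^{\le n}$ of those with homology in degrees $\le n$. The \emph{generalized $m$-cluster category} is $\cC=\per\Pi/\cD_{fd}$, with projection functor $\pi$. For $n\ge0$, put
\[
\cF_n=\cD^{\le0}\cap{}^{\perp}\cD^{\le -n-1}\cap\per\Pi .
\]
This subcategory is closed under extensions and direct summands. We have $\Pi\in\cF_0$, and $\cF_{n+1}$ contains both $\cF_n$ and $\Sigma\cF_n$. One calls $\cF_m$ the \emph{fundamental domain}.

For objects $X,Y$ of $\cC$, put
\[
E(X,Y)=\bigoplus_{j=1}^m\Hom_{\cC}(X,\Sigma^jY).
\]
An object $T$ of $\cC$ is \emph{$m$-cluster tilting} if $\add T=\{Y\in\cC\mid E(T,Y)=0\}$.

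\begin{thm}[{\cite{Ke08}, \cite{Am}, \cite[Section 2]{G1}; see the appendix of \cite{KY} for the completed setting}]\label{basic}
\mbox{}
\begin{itemize}
\item[a)] The category $\per\Pi$ is $\Hom$-finite and Krull-Schmidt, and it contains $\cD_{fd}$. For $N\in\cD_{fd}$ and $X\in\cD$, we have $D\Hom(N,X)\simeq\Hom(X,\Sigma^{m+2}N)$.
\item[b)] The category $\cC$ is $\Hom$-finite and $(m+1)$-Calabi-Yau; in particular, $DE(X,Y)\simeq E(Y,X)$. The object $\pi(\Pi)$ is $m$-cluster tilting.
\item[c)] The functor $\pi$ restricts to a $k$-linear equivalence $\cF_m\to\cC$.
\end{itemize}
\end{thm}

Put $P=e_i\Pi$ and $M=(1-e_i)\Pi$, and let $S$ be the simple module at $i$. The algebra $H^0\Pi$ is basic and the vertices give a complete set of primitive idempotents. Hence $\End(P)$ is local and $P\notin\add M$. A \emph{complement} of $\pi(M)$ is an indecomposable object $Y\notin\add\pi(M)$ such that $\pi(M)\oplus Y$ is $m$-cluster tilting. Complements are counted up to isomorphism.

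Since $S(1-e_i)=0$, the duality in Theorem \ref{basic} a) gives
\begin{equation}\label{orth}
\Hom(M,\Sigma^jS)=0=\Hom(S,\Sigma^jM)\qquad\text{for all } j\in\mathbb Z .
\end{equation}

By an approximation we always mean an $(\add M)$-approximation. A morphism $g\colon X\to M'$ in $\per\Pi$ with $M'\in\add M$ is a left approximation if $\Hom(g,M)$ is surjective. It is minimal precisely when $\Hom(g,M)$ is a projective cover of $\End(M)$-modules. Thus minimal left approximations exist, are unique up to isomorphism, and are compatible with finite direct sums. Every left approximation is the direct sum of a minimal one and a morphism $0\to M''$. The dual statements hold for right approximations.

Starting from $X_0=P$, we define objects $X_t$ and triangles
\begin{equation}\label{tri}
X_t\xrightarrow{g_t}M_t\xrightarrow{f_t}X_{t+1}\longrightarrow\Sigma X_t,\qquad t\in\mathbb Z,
\end{equation}
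by taking $g_t$ to be a minimal left approximation for $t\ge0$, and $f_t$ to be a minimal right approximation for $t<0$. In the notation of \cite{G2}, we have $X_t=LA_t$ and $X_{-t}=RA_t$ for $t\ge0$. Finally, for $n\ge0$, put
\[
\cZ_n=\{X\in\cF_n\mid \Hom(X,\Sigma^jM)=0\text{ for all }j>0\}.
\]

\begin{lem}\label{mut}
Let $t\ge0$.
\begin{itemize}
\item[1)] The object $X_t$ lies in $\cZ_t$ and has no nonzero direct summand in $\add M$.
\item[2)] The space $\Hom(X_t,\Sigma^jS)$ is one-dimensional for $j=t$ and zero otherwise.
\item[3)] The morphism $f_t$ is a minimal right approximation.
\end{itemize}
\end{lem}

\begin{proof}
Statements 1) and 2) are clear for $t=0$. Assume them for $t$ and consider the triangle \eqref{tri}. As $X_t\in\cD^{\le0}$, we have $\Hom(M,\Sigma X_t)=0$, so $f_t$ is a right approximation. It is minimal, because a summand $M''\to0$ of $f_t$ would make $M''$ a summand of $X_t$. This gives 3).

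The object $X_{t+1}$ is an extension of $\Sigma X_t$ by $M_t$, so it lies in $\cF_{t+1}$. For $j>0$, the space $\Hom(X_{t+1},\Sigma^jM)$ is the cokernel of $\Hom(g_t,\Sigma^{j-1}M)$. It vanishes for $j=1$ by the choice of $g_t$, and for $j>1$ by induction. Let $q\colon X_{t+1}\to M'$ be a split epimorphism with $M'\in\add M$. A section of $q$ factors through $f_t$, so $qf_t$ is a split epimorphism. Since $qf_tg_t=0$ and $g_t$ is minimal, we get $M'=0$. Finally, \eqref{orth} gives $\Hom(X_{t+1},\Sigma^{j+1}S)\simeq\Hom(X_t,\Sigma^jS)$.
\end{proof}

\section{Lifting morphisms to the simple module}

Let $K$ be the kernel of the projection $p\colon P\to S$, so that we have a triangle
\begin{equation}\label{rad}
K\longrightarrow P\xrightarrow{\ p\ }S\longrightarrow\Sigma K .
\end{equation}
The absence of loops at $i$ is used only in the next lemma.

\begin{lem}\label{K}
\mbox{}
\begin{itemize}
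\item[1)] The object $K$ lies in $\cZ_{m+1}$ and has no nonzero direct summand in $\add M$.
\item[2)] The space $\Hom(K,\Sigma^jS)$ is one-dimensional for $j=m+1$ and zero otherwise.
\item[3)] For each $X\in\cZ_{m+1}$, every morphism $X\to S$ factors through $p$.
\end{itemize}
\end{lem}

\begin{proof}
As a graded module, $K$ is the direct sum of the $\rho\Pi$, where $\rho$ runs through the arrows of $\widetilde Q$ ending at $i$. Let $K_j$ be the sum of those $\rho\Pi$ with $|\rho|\ge-j$. All arrows have degree $\le0$, so every arrow occurring in $d\rho$ has degree greater than $|\rho|$. Hence
\[
0=K_{-1}\subseteq K_0\subseteq\dots\subseteq K_{m+1}=K
\]
is a filtration by dg submodules, and $K_j/K_{j-1}$ is the direct sum of one copy of $\Sigma^je_v\Pi$ for each arrow $v\to i$ of degree $-j$. The only loop of $\widetilde Q$ at $i$ is the added one of degree $-m-1$. Therefore
\[
K_j/K_{j-1}\in\add\Sigma^jM\quad(0\le j\le m),\qquad K/K_m\simeq\Sigma^{m+1}P .
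\]

1) The filtration shows that $K\in\cF_{m+1}$. By \eqref{orth} and \eqref{rad}, the restriction map $\Hom(P,\Sigma^jM)\to\Hom(K,\Sigma^jM)$ is bijective for all $j$. So $K\in\cZ_{m+1}$. Moreover, a split epimorphism $K\to M'$ with $M'\in\add M$ extends to a split epimorphism $P\to M'$, whence $M'=0$.

2) By \eqref{orth} and the filtration, $\Hom(K,\Sigma^jS)\simeq\Hom(\Sigma^{m+1}P,\Sigma^jS)$.

3) The object $X$ has no nonzero morphisms to $\Sigma M,\dots,\Sigma^{m+1}M$, nor to $\Sigma^{m+2}P\in\cD^{\le-m-2}$. Hence $\Hom(X,\Sigma K)=0$, and the claim follows from \eqref{rad}.
\end{proof}

\begin{prop}\label{key}
Let $0\le n\le m+1$. Up to isomorphism, the indecomposable objects of $\cZ_n$ outside $\add M$ are exactly $X_0,\dots,X_n$, and these are pairwise non isomorphic.
\end{prop}

\begin{proof}
We show by induction on $n$ that
\begin{itemize}
\item[$(*)$] each $X\in\cZ_n$ is a finite direct sum of an object of $\add M$ and copies of $X_0,\dots,X_n$.
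\end{itemize}
We may assume that $X$ is indecomposable. Since $X\in\cD^{\le0}$, we have $\Hom(X,S)=\Hom_{H^0\Pi}(H^0X,S)$.

\smallskip
Step 1. \emph{Suppose that there is a nonzero morphism $\varphi\colon X\to S$.}

By Lemma \ref{K} 3), we have $\varphi=pa$ for some $a\colon X\to P$. Since $H^0\varphi$ is surjective, we also have $p=\varphi b$ for some $b\colon P\to X$. Then $p(1-ab)=0$, so $1-ab$ is not invertible. As $\End(P)$ is local, $ab$ is invertible. Thus $P$ is a direct summand of $X$, and $X\simeq X_0$.

\smallskip
Step 2. \emph{Suppose that $\Hom(X,S)=0$.}

Complete a right approximation $f$ to a triangle
\[
Y\xrightarrow{\ g\ }M'\xrightarrow{\ f\ }X\longrightarrow\Sigma Y .
\]
The cokernel of $H^0f$ is finite dimensional and annihilated by $1-e_i$, so all its composition factors are isomorphic to $S$. Since $S$ is not a quotient of $H^0X$, this cokernel is zero. Hence $Y\in\cD^{\le0}$.

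If $n=0$, then $\Hom(X,\Sigma Y)=0$, so $f$ splits and $X\in\add M$. Let $n\ge1$. The outer terms of the exact sequence
\[
\Hom(M',U)\longrightarrow\Hom(Y,U)\longrightarrow\Hom(X,\Sigma U)
\]
vanish for $U\in\cD^{\le-n}$, and also for $U=\Sigma^jM$ with $j>0$. So $Y\in\cZ_{n-1}$. By induction, $Y$ is a direct sum of an object of $\add M$ and copies of $X_0,\dots,X_{n-1}$. The morphism $g$ is a left approximation, because $\Hom(X,\Sigma M)=0$. It is therefore isomorphic to a direct sum of an identity morphism, copies of $g_0,\dots,g_{n-1}$, and a morphism $0\to M''$ with $M''\in\add M$. Its cone $X$ is then a direct sum of $M''$ and copies of $X_1,\dots,X_n$. This proves $(*)$.

\smallskip
Step 3. \emph{Conclusion.}

By $(*)$, each indecomposable object of $\cZ_n$ outside $\add M$ is isomorphic to one of $X_0,\dots,X_n$. By Lemma \ref{mut} 1), this applies to every indecomposable summand of $X_t$ for $0\le t\le n$. Lemma \ref{mut} 2) now shows that $X_t$ has exactly one indecomposable summand, and that $X_0,\dots,X_n$ are pairwise non isomorphic.
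\end{proof}

\begin{cor}\label{radical}
The objects $K$ and $X_{m+1}$ are isomorphic.
\end{cor}

\begin{proof}
By Lemma \ref{K} 1) and Proposition \ref{key}, the object $K$ is a direct sum of copies of $X_0,\dots,X_{m+1}$. By Lemma \ref{mut} 2), the multiplicity of $X_j$ is $\dim\Hom(K,\Sigma^jS)$. Now apply Lemma \ref{K} 2).
\end{proof}

\section{Periodicity of the mutations}

\begin{thm}[{\cite[Theorems 4.11 and 5.2]{G2}}]\label{period}
Under Assumptions \ref{ass}, we have $\pi(X_{t+m+1})\simeq\pi(X_t)$ for every integer $t$. In particular, $\pi(RA_t)\simeq\pi(LA_{m+1-t})$ for $0\le t\le m+1$, and the objects $\pi(RA_t)$ and $\pi(LA_t)$ depend, up to isomorphism, only on $t$ modulo $m+1$.
\end{thm}

\begin{proof}
Since $\pi(S)=0$, it suffices to find for each $t$ a morphism $u_t\colon X_{t+m+1}\to X_t$ with cone $\Sigma^tS$. For $t=0$, use Corollary \ref{radical} and \eqref{rad}. Suppose that $u_t$ is given. By \eqref{orth}, both $\Hom(u_t,M)$ and $\Hom(M,u_t)$ are bijective.

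If $t\ge0$, it follows that $g_tu_t$ is a minimal left approximation of $X_{t+m+1}$, so its cone is $X_{t+m+2}$. The octahedral axiom for this composition gives a triangle
\[
\Sigma^tS\longrightarrow X_{t+m+2}\longrightarrow X_{t+1}\longrightarrow\Sigma^{t+1}S,
\]
which provides $u_{t+1}$.

If $t\le0$, we use that $f_{t+m}$ is a minimal right approximation, by definition or by Lemma \ref{mut} 3). Then $u_tf_{t+m}$ is a minimal right approximation of $X_t$, so its cone is $\Sigma X_{t-1}$. The octahedral axiom gives a triangle
\[
\Sigma X_{t+m}\longrightarrow\Sigma X_{t-1}\longrightarrow\Sigma^tS\longrightarrow\Sigma^2X_{t+m},
\]
which provides $u_{t-1}$.
\end{proof}

\section{Complements in the generalized $m$-cluster category}

From now on we omit $\pi$ from the notation for objects. Put
\[
\cU=\{Y\in\cC\mid E(M,Y)=0\}=\{Y\in\cC\mid E(Y,M)=0\}.
\]
The two descriptions agree by Theorem \ref{basic} b). Every complement of $M$ lies in $\cU$.

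\begin{lem}\label{U}
Up to isomorphism, the indecomposable objects of $\cU$ outside $\add M$ are exactly $X_0,\dots,X_m$, and these are pairwise non isomorphic in $\cC$.
\end{lem}

\begin{proof}
Let $X\in\cF_m$. For $j>m$, we have $\Hom(X,\Sigma^jM)=0$ by the definition of $\cF_m$. For $1\le j\le m$, the object $\Sigma^jM$ lies in $\cF_m$, so $\Hom(X,\Sigma^jM)\simeq\Hom_{\cC}(X,\Sigma^jM)$ by Theorem \ref{basic} c). Hence the equivalence $\cF_m\to\cC$ restricts to an equivalence $\cZ_m\to\cU$, and Proposition \ref{key} applies.
\end{proof}

It remains to see that each of these $m+1$ objects is a complement.

\begin{lem}\label{shift}
For $0\le s,t<m$, we have $E(X_s,X_t)\simeq E(X_{s+1},X_{t+1})$.
\end{lem}

\begin{proof}
Write $(-,-)$ for $\Hom_{\cC}(-,-)$ and let $1\le j\le m$. Since $X_0,\dots,X_m$ lie in $\cU$, the triangles \eqref{tri} give exact sequences
\begin{gather*}
(X_s,\Sigma^{j-1}M_t)\longrightarrow(X_s,\Sigma^{j-1}X_{t+1})\longrightarrow(X_s,\Sigma^jX_t)\longrightarrow0,\\
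(M_s,\Sigma^{j-1}X_{t+1})\longrightarrow(X_s,\Sigma^{j-1}X_{t+1})\longrightarrow(X_{s+1},\Sigma^jX_{t+1})\longrightarrow0 .
\end{gather*}
We claim that the two left maps have the same image. For $j\ge2$, both left terms vanish. For $j=1$, both images consist of the morphisms which factor through $\add M$, because $f_t$ and $g_s$ remain approximations in $\cC$ by Theorem \ref{basic} c). So the two cokernels are isomorphic.
\end{proof}

\begin{thm}[{\cite[Theorem 6.3]{G2}}]\label{main}
Under Assumptions \ref{ass}, the object $M=\Pi/e_i\Pi$ has exactly $m+1$ complements in $\cC$. They are $LA_0,\dots,LA_m$, or equivalently $RA_0,\dots,RA_m$.
\end{thm}

\begin{proof}
By Lemma \ref{U}, every complement is one of the $m+1$ pairwise non isomorphic indecomposable objects $X_0,\dots,X_m$. For $0\le s\le t\le m$, Lemmas \ref{shift} and \ref{U} give
\[
DE(X_t,X_s)\simeq E(X_s,X_t)\simeq E(P,X_{t-s})=E(\Pi,X_{t-s}).
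\]
Since $\Pi$ is $m$-cluster tilting, the last space vanishes if and only if $X_{t-s}\in\add(M\oplus X_0)$, that is, if and only if $s=t$.

Now fix $0\le s\le m$. An object $Y$ satisfies $E(M\oplus X_s,Y)=0$ if and only if $Y\in\cU$ and $E(X_s,Y)=0$. By Lemma \ref{U} and the above, this means that $Y\in\add(M\oplus X_s)$. Thus $X_s=LA_s$ is a complement. The description by right mutations follows from Theorem \ref{period}.
\end{proof}

\begin{rem}
The quiver description of $\Pi$ entered only through Lemma \ref{K}. In fact, Theorems \ref{period} and \ref{main} hold for any homologically smooth, bimodule $(m+2)$-Calabi-Yau dg algebra with homology in degrees $\le0$ and basic finite dimensional $H^0$, provided that the simple module $S$ corresponding to $P$ satisfies $\Hom(S,\Sigma^jS)=0$ for $1\le j\le m+1$.

Indeed, Theorem \ref{basic} holds in this generality. Define $K$ by \eqref{rad}. Then $K\in\cD^{\le0}$, and for $U\in\cD^{\le-m-2}$ the space $\Hom(K,U)$ embeds into $\Hom(S,\Sigma U)$, whose dual $\Hom(U,\Sigma^{m+1}S)$ is zero. So $K\in\cF_{m+1}$, and part 1) of Lemma \ref{K} follows as before. Part 2) follows from the hypothesis, duality, and the isomorphisms $\Hom(K,\Sigma^jS)\simeq\Hom(S,\Sigma^{j+1}S)$ for $j\ge0$. For part 3), put $Y_0=K$ and complete right approximations to triangles $Y_{j+1}\to N_j\to Y_j\to\Sigma Y_{j+1}$. For $0\le j\le m$ we have $\Hom(Y_j,S)\simeq\Hom(K,\Sigma^jS)=0$, so that inductively $Y_{j+1}\in\cD^{\le0}$, as at the beginning of Step 2 in Proposition \ref{key}. Thus $\Sigma K$ is an iterated extension of $\Sigma N_0,\dots,\Sigma^{m+1}N_m$ and $\Sigma^{m+2}Y_{m+1}\in\cD^{\le-m-2}$, and $\Hom(X,\Sigma K)=0$ for all $X\in\cZ_{m+1}$.
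\end{rem}

\end{document}
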